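\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{naive}[thm]{Naive Expectation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{defnot}[thm]{Definitions and notation}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bH}{\mathbb{H}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{Nef quotients of the tangent bundle}
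\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By a theorem of Popa and Schnell, a projective $n$-fold whose tangent bundle has a
  trivial quotient of rank $k$ has Kodaira dimension at most $n-k$. We prove the same
  bound for the numerical dimension, for an arbitrary nef quotient, and even if the
  quotient exists only after a ramified base change.
\end{abstract}
\maketitle

\section{Introduction}

Holomorphic one-forms without zeros restrict the birational geometry of a projective
manifold, and there is a long literature on how they do so; see \cite{Car74},
\cite{Zha97}, \cite{LZ05}, \cite{HK05}, \cite{PS14}, \cite{Wei20}, \cite{Vil21},
\cite{Chu24}, \cite{Pie26}. The central result was conjectured by Luo and Zhang and
proved by Popa and Schnell \cite{PS14}: if a smooth projective variety $X$ carries $k$
one-forms that are linearly independent at every point, then
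$\kappa(X)\leq \dim X-k$.

Dually, this is a statement about trivial quotient bundles of $T_X$. An older result
has the same shape, but with a quotient that is not trivial. Viehweg and Zuo showed
that a variety of general type has no smooth morphism $f$ onto $\bP^1$ \cite{VZ01}, and
such a morphism would give the quotient $f^*T_{\bP^1}$. In both cases the quotient is
nef. One might hope that, apart from uniruled varieties, nef quotients bring nothing
new.

\begin{naive}\label{naive}
  If $X$ is not uniruled and $T_X$ has a non-zero nef quotient bundle, then some finite
  \'etale cover of $X$ carries a non-zero holomorphic one-form.
\end{naive}

This fails already for a simply connected Calabi--Yau threefold
(Example~\ref{example}). So the Albanese morphism and generic vanishing, which underlie
\cite{PS14}, are not available for studying nef quotients.

Multivalued one-forms, such as the eigenvalues of a Higgs field, raise a similar
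difficulty. Such a form is a section $\theta$ of $\pi^*\Omega^1_X$ on a ramified cover
$\pi:Y\to X$. If $X$ is of general type, then the image of $\theta$ in $\Omega^1_Y$ has
a zero by \cite{PS14}. That zero may be caused by the ramification, and it need not be
a zero of $\theta$.

The following question covers both situations.

\begin{ques}\label{question}
  Let $X$ be a smooth projective variety, and let $\pi:Y\to X$ be a surjective morphism
  from a projective variety. If $\pi^*T_X$ has a nef quotient bundle of rank $k$, is
  $\kappa(X)\leq\dim X-k$?
\end{ques}

\begin{rem}
  We do not know of a place where the question is posed in this generality. For
  $\pi=\mathrm{id}$, a trivial quotient of rank one was excluded for canonically
  polarized varieties in \cite{Zha97}, for threefolds of general type in \cite{LZ05},
  and for smooth minimal varieties of general type in \cite{HK05}. Trivial quotients of
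  any rank are treated in \cite{PS14}, with a logarithmic version in \cite{Wei20} and
  a second proof in \cite{Vil21}.
\end{rem}

We begin with quotients of rank one, that is, with twisted one-forms. It costs nothing
to allow logarithmic poles.

\begin{thm}[=Theorem~\ref{rankone}]\label{A}
  Let $(X,D)$ be a log smooth pair, $\pi:Y\to X$ an alteration, and $L$ a nef Cartier
  divisor on $Y$. If $\pi^*(K_X+D)+L$ is big, then every section of
  $\pi^*\Omega^1_X(\log D)\otimes\sO_Y(L)$ has a zero.
\end{thm}

It follows that on a variety $X$ of general type every Higgs field kills a non-zero
vector at some point, and that any two complete subvarieties of half the dimension in
$T^*X$ meet. We also obtain a special case of a conjecture of Li and Zheng on the sign
of the Euler characteristic; see Corollary~\ref{euler}.

Because both $\pi$ and $L$ are allowed to vary, Theorem~\ref{A} can be applied to
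multisections of a projective bundle. This answers Question~\ref{question}
affirmatively, and in a stronger form, with the numerical dimension $\nu$ in place of
$\kappa$.

\begin{thm}[=Theorem~\ref{higherrank}]\label{B}
  Let $(X,D)$ be a log smooth pair, and let $\pi:Y\to X$ be a surjective morphism from
  a projective variety. If $\pi^*T_X(-\log D)$ has a nef quotient bundle of rank $k$,
  then
  $$\kappa(K_X+D)\leq\nu(K_X+D)\leq\dim X-k.$$
\end{thm}

Equality holds for the product of a $k$-dimensional abelian variety and a variety of
general type. In particular, a regular foliation with nef normal bundle has rank at
least $\nu(K_X)$, and the same is true without integrability.

For trivial quotients of $T_X$ itself, the passage from $\kappa$ to $\nu$ would also
follow from the abundance conjecture. Results of that type have recently been announced
(see for instance \cite{OAI26}), but we use none of them. The only Hodge theory we need
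is the logarithmic Akizuki--Nakano vanishing theorem.

\begin{defnot}\label{defs}
  We work over $\mathbb C$, and varieties are irreducible. A \emph{log smooth pair}
  $(X,D)$ is a smooth projective variety $X$ of dimension $n\geq1$ together with a
  reduced, possibly zero, simple normal crossing divisor $D$. An \emph{alteration} is a
  surjective, generically finite morphism of projective varieties.

  A \emph{quotient bundle} is a locally free quotient. For a vector bundle $\sE$, we
  write $\bP(\sE)$ for the bundle of its one-dimensional quotients, and we call $\sE$
  \emph{nef} (resp.\ \emph{big}) if $\sO_{\bP(\sE)}(1)$ is nef (resp.\ big).

  Let $B$ be a pseudo-effective divisor on $X$, and fix an ample divisor $H$. The
  \emph{numerical dimension} $\nu(B)$ is the largest $d\leq n$ for which there is a
  constant $c>0$ with the following property. For every rational $\varepsilon>0$ there
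  are a birational morphism $\mu:X'\to X$ from a smooth projective variety and a nef
  $\bQ$-divisor $N$ on $X'$ such that
  $$\mu^*(B+\varepsilon H)-N \text{ is pseudo-effective}\quad\text{and}\quad
  N^d\cdot(\mu^*H)^{n-d}\geq c.$$
  This is the numerical dimension defined by the movable intersection product
  \cite{BDPP13} (cf.\ \cite{BFJ09}). For nef $B$ it is the largest $d$ with
  $B^d\cdot H^{n-d}>0$. Taking for $N$ the moving part of $|mB|$ divided by $m$ shows
  that $\kappa(B)\leq\nu(B)$. If $B$ is not pseudo-effective, we set $\nu(B)=-\infty$.
\end{defnot}

\section{Twisted one-forms}

This section is devoted to the following statement and its first consequences.

\begin{thm}\label{rankone}
  Let $(X,D)$ be a log smooth pair, $\pi:Y\to X$ an alteration, and $L$ a nef Cartier
  divisor on $Y$ such that $\pi^*(K_X+D)+L$ is big. Then every
  $$\theta\in H^0\bigl(Y,\pi^*\Omega^1_X(\log D)\otimes\sO_Y(L)\bigr)$$
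  vanishes at some point of $Y$.
\end{thm}

The proof combines two known devices. The first is to play the exact Koszul complex of
a nowhere vanishing form against a vanishing theorem of Akizuki--Nakano type, as Zhang
\cite{Zha97} and Hacon and Kov\'acs \cite{HK05} do. The second is to map a complex built
on $X$ to the corresponding complex on a cover where a pluricanonical section acquires
a root. This goes back to Viehweg and Zuo \cite{VZ01} and is also used in \cite{PS14}.

We recall the two classical results that are needed.

\begin{thm}[{\cite{Nor78}, \cite[Corollary~6.4]{EV92}}]\label{nakano}
  Let $(Y,\Delta)$ be a log smooth pair of dimension $n$ and $A$ an ample Cartier
  divisor on $Y$. Then
  $$H^j\bigl(Y,\Omega^i_Y(\log\Delta)\otimes\sO_Y(-A)\bigr)=0\qquad\text{for }i+j<n.$$
\end{thm}

\begin{thm}[{Kawamata, see \cite[Proposition~4.1.12]{Laz04}}]\label{kawamata}
  Let $(Y,\sum\Delta_i)$ be a log smooth pair and $m$ a positive integer. Then there
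  are a log smooth pair $(Y',\sum\Delta'_i)$ and a finite surjective morphism
  $\rho:Y'\to Y$ such that $\rho^*\Delta_i=m\Delta'_i$ for all $i$.
\end{thm}

Theorem~\ref{nakano} fails for divisors that are only nef and big. So we need a cover
on which the positive part of a big divisor is both integral and ample.

\begin{lem}\label{cover}
  Let $Y$ be a projective variety, $B$ a big Cartier divisor on $Y$, and
  $Z\subsetneq Y$ a closed subset. Then there are a log smooth pair $(Y',\Delta)$ and
  an alteration $\tau:Y'\to Y$ such that $\tau^{-1}(Z)\subseteq\Delta$ and
  $\tau^*B=A+F$, where $A$ is an ample Cartier divisor and $F$ is an effective Cartier
  divisor.
\end{lem}

\begin{proof}
  After a resolution we may assume that $Y$ is smooth. By Kodaira's lemma,
  $B\sim_{\bQ}A_0+F_0$, where $A_0$ is an ample and $F_0$ an effective $\bQ$-divisor.
  Let $\mu:Y_1\to Y$ be a composition of blow-ups with smooth centers such that the
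  exceptional locus and $\mu^{-1}(Z\cup\Supp F_0)$ are contained in a simple normal
  crossing divisor $\Delta_1$. There is an effective exceptional divisor $G$ such that
  $-G$ is $\mu$-ample. For a small rational $\delta>0$ the $\bQ$-divisor
  $A_1=\mu^*A_0-\delta G$ is ample, $F_1=\mu^*F_0+\delta G$ is effective and supported
  on $\Delta_1$, and $\mu^*B\sim_{\bQ}A_1+F_1$.

  Choose $m>0$ such that $mF_1$ is integral, and let $\rho:Y'\to Y_1$ be the cover
  given by Theorem~\ref{kawamata} for $(Y_1,\Delta_1)$ and $m$. Put $\tau=\mu\circ\rho$,
  $\Delta=(\rho^*\Delta_1)_{\mathrm{red}}$ and $F=\rho^*F_1$. Then $F$ is integral and
  effective. The Cartier divisor $A=\tau^*B-F$ is $\bQ$-linearly equivalent to
  $\rho^*A_1$, which is ample because $\rho$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rankone}]
  Suppose that $\theta$ has no zero. This assumption and the hypotheses of the theorem
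  are preserved under pull-back by an alteration of $Y$. By Lemma~\ref{cover} we may
  therefore assume that there is a log smooth pair $(Y,\Delta)$ with
  $\pi^{-1}(D)\subseteq\Delta$, and that
  $$\pi^*(K_X+D)+L=A+F$$
  for Cartier divisors $A$ and $F$, with $A$ ample and $F$ effective.

  Let $n=\dim X=\dim Y$. For $0\leq i\leq n$ put $A_i=A+(n-1-i)L$ and
  $$\sF^i=\pi^*\Omega^i_X(\log D)\otimes\sO_Y(-A_i),\qquad
  \sG^i=\Omega^i_Y(\log\Delta)\otimes\sO_Y(-A_i).$$
  Since $\pi^{-1}(D)\subseteq\Delta$, logarithmic forms pull back to logarithmic forms.
  This gives morphisms $\varphi^i:\sF^i\to\sG^i$, and it sends $\theta$ to a section
  $\theta'$ of $\Omega^1_Y(\log\Delta)\otimes\sO_Y(L)$. As $A_i-A_{i+1}=L$, wedge
  product with $\theta$ and with $\theta'$ turns $\sF^\bullet$ and $\sG^\bullet$ into
  complexes, and $\varphi^\bullet$ is a morphism of complexes:
  $$
  \begin{CD}
    \sF^0 @>{\theta\wedge}>> \sF^1 @>{\theta\wedge}>> \cdots @>{\theta\wedge}>> \sF^n\\
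    @VV{\varphi^0}V @VV{\varphi^1}V @. @VV{\varphi^n}V\\
    \sG^0 @>{\theta'\wedge}>> \sG^1 @>{\theta'\wedge}>> \cdots @>{\theta'\wedge}>> \sG^n.
  \end{CD}
  $$

  The top row is the Koszul complex of the nowhere vanishing section $\theta$ of a
  vector bundle of rank $n$, twisted by a line bundle. Hence it is exact, and
  $$\bH^n(Y,\sF^\bullet)=0.$$

  The bottom row need not be exact, since $\theta'$ may have zeros. However, $L$ is
  nef, so $A_i$ is ample for $i\leq n-1$. By Theorem~\ref{nakano},
  $$H^{n-1-i}(Y,\sG^i)=0\qquad\text{for }0\leq i\leq n-1.$$
  Let $\sG^{<n}$ be the quotient of $\sG^\bullet$ by the subcomplex $\sG^n[-n]$. The
  hypercohomology spectral sequence now gives $\bH^{n-1}(Y,\sG^{<n})=0$, so the natural
  map
  $$\iota:H^0(Y,\sG^n)\longrightarrow\bH^n(Y,\sG^\bullet)$$
  is injective.

  Finally, $\pi$ is generically \'etale, so $\varphi^n$ is an injective morphism of
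  line bundles. In the commutative diagram
  $$
  \begin{CD}
    H^0(Y,\sF^n) @>>> \bH^n(Y,\sF^\bullet)=0\\
    @V{\varphi^n}VV @VVV\\
    H^0(Y,\sG^n) @>{\iota}>> \bH^n(Y,\sG^\bullet)
  \end{CD}
  $$
  the composition $\iota\circ\varphi^n$ is thus both injective and zero. Hence
  $H^0(Y,\sF^n)=0$. But $\sF^n\simeq\sO_Y\bigl(\pi^*(K_X+D)+L-A\bigr)=\sO_Y(F)$ has a
  non-zero section, a contradiction.
\end{proof}

The next three statements use only the case $D=0$ and $L=0$.

\begin{cor}\label{meet}
  Let $X$ be a smooth projective variety of general type of dimension $n\geq1$. Then
  any two complete $n$-dimensional subvarieties $\Sigma_1,\Sigma_2$ of the total space
  $T^*X$ of the cotangent bundle have a point in common.
\end{cor}

\begin{proof}
  Each projection $\Sigma_i\to X$ is proper and affine, hence finite, and so it is
  surjective. Let $Y$ be an irreducible component of $\Sigma_1\times_X\Sigma_2$ that
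  dominates $X$, with its reduced structure. Then $\pi:Y\to X$ is finite, and the two
  maps $Y\to T^*X$ define sections $\theta_1,\theta_2$ of $\pi^*\Omega^1_X$. By
  Theorem~\ref{rankone}, $\theta_1-\theta_2$ has a zero.
\end{proof}

\begin{cor}\label{higgs}
  Let $X$ be as in Corollary~\ref{meet}. Let $\sV\neq0$ be a vector bundle on $X$ and
  $\phi:\sV\to\sV\otimes\Omega^1_X$ a morphism with $\phi\wedge\phi=0$. Then there are
  a point $x\in X$ and a non-zero vector $v$ in the fibre $\sV(x)$ such that
  $\phi(v)=0$.
\end{cor}

\begin{proof}
  The Higgs field $\phi$ makes $\sV$ a module over $\Sym^\bullet T_X$, that is, a
  coherent sheaf on $T^*X$. Its support is finite and surjective over $X$, so it
  contains a complete $n$-dimensional subvariety. By Corollary~\ref{meet} it meets the
  zero section, say over $x$. Then the origin lies in the support of the
  $\Sym^\bullet T_xX$-module $\sV(x)$. This module has finite length, so it contains a
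  non-zero element annihilated by $T_xX$.
\end{proof}

\begin{cor}\label{euler}
  Let $X$ be as in Corollary~\ref{meet}. If $\pi^*\Omega^1_X$ is globally generated
  for some alteration $\pi:Y\to X$, then $(-1)^n\chi_{\mathrm{top}}(X)>0$.
\end{cor}

\begin{proof}
  We may assume that $Y$ is smooth. A general section of $\pi^*\Omega^1_X$ has a finite
  reduced zero scheme, consisting of
  $\deg\pi\cdot c_n(\Omega^1_X)=\deg\pi\cdot(-1)^n\chi_{\mathrm{top}}(X)$ points. By
  Theorem~\ref{rankone} there is at least one.
\end{proof}

\begin{rem}
  For $\pi=\mathrm{id}$ this follows from \cite{Zha97}; see also \cite{Li21}. Li and
  Zheng conjecture the same conclusion for compact K\"ahler manifolds of non-positive
  bisectional curvature and quasi-negative Ricci curvature
  \cite[Conjecture~4.1]{LZ20}. Our argument needs actual sections on a cover, and it
  does not prove their conjecture in general.
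\end{rem}

\section{Quotients of arbitrary rank}

\begin{thm}\label{higherrank}
  Let $(X,D)$ be a log smooth pair of dimension $n$, and let $\pi:Y\to X$ be a
  surjective morphism from a projective variety. If $\pi^*T_X(-\log D)$ has a nef
  quotient bundle $\sE$ of rank $k$, then $\nu(K_X+D)\leq n-k$.
\end{thm}

We will work on $\bP(\sE)$, which carries a tautological twisted one-form. There
$\sO(1)$ is positive in the $k-1$ fibre directions, and $K_X+D$ is positive in
$\nu(K_X+D)$ others. If these add up to at least $n$, then the sum of the two divisors
is big on a very general multisection.

\begin{notation}\label{setup}
  There is nothing to prove for $k=0$, so let $1\leq k\leq n$. Replace $Y$ by a
  resolution of an $n$-dimensional subvariety that dominates $X$, and $\sE$ by its
  pull-back. Then $Y$ is smooth, $\pi$ is an alteration, and $\sE$ is still a nef
  quotient.

  Let $P=\bP(\sE)$, which has dimension $n+k-1$. Let $p:P\to X$ be the induced morphism
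  and $\xi$ a divisor with $\sO_P(\xi)\simeq\sO_P(1)$, and put $B=K_X+D$. Fix an ample
  divisor $H$ on $X$, and a very ample divisor $M$ on $P$ such that $M-\xi$ and
  $M-p^*H$ are nef.

  Let $W\subseteq P$ be the intersection of $k-1$ general members of $|M|$; if $k=1$,
  then $W=P$. By Bertini's theorem $W$ is a smooth variety of dimension $n$. It meets
  every fibre $\bP^{k-1}$ of $P\to Y$, so $p|_W:W\to X$ is an alteration.
\end{notation}

\begin{prop}\label{notbig}
  In the situation of \ref{setup}, the divisor $(p^*B+\xi)|_W$ is not big.
\end{prop}

\begin{proof}
  Composing the pull-back of $\pi^*T_X(-\log D)\to\sE$ with the tautological quotient
  gives a surjection $p^*T_X(-\log D)\to\sO_P(\xi)$. This is a nowhere vanishing
  section of $p^*\Omega^1_X(\log D)\otimes\sO_P(\xi)$. Restrict it to $W$, and apply
  Theorem~\ref{rankone} to the alteration $p|_W$ and the nef divisor $\xi|_W$.
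\end{proof}

\begin{prop}\label{big}
  In the situation of \ref{setup}, assume that $\nu(B)\geq n-k+1$. If $W$ is very
  general, then $(p^*B+\xi)|_W$ is big.
\end{prop}

\begin{proof}
  We use the standard properties of the volume of a divisor
  \cite[Section~2.2.C]{Laz04}. It is continuous, it is invariant under birational
  pull-back, and it does not decrease when a pseudo-effective class is added. It equals
  the top self-intersection on nef classes, and it is positive exactly on big classes.

  Let $d=\nu(B)$ and $b=n-d$, so that $0\leq b\leq k-1$. By \ref{defs} there is a $c>0$
  such that for every integer $j\geq1$ we have a birational morphism $\mu_j:X_j\to X$
  and a nef $\bQ$-divisor $N_j$ on $X_j$ with
  $$\mu_j^*\bigl(B+\tfrac1jH\bigr)-N_j\text{ pseudo-effective}\quad\text{and}\quad
  N_j^d\cdot(\mu_j^*H)^b\geq c.$$
  Choose a smooth projective variety $P_j$ with a birational morphism
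  $\sigma_j:P_j\to P$ and a morphism $p_j:P_j\to X_j$ such that
  $\mu_j\circ p_j=p\circ\sigma_j$.

  The linear system $\sigma_j^*|M|$ has no base points. So for general $W$ the scheme
  $W_j=\sigma_j^{-1}(W)$ is smooth of pure dimension $n$, and none of its components
  lies in the exceptional locus of $\sigma_j$. In other words, $W_j\to W$ is a
  birational morphism of smooth varieties. For very general $W$ this holds for all $j$
  at once.

  From now on we omit pull-backs from the notation. The morphism $W_j\to X_j$ is
  surjective, so $B+\frac1jH-N_j$ is pseudo-effective on $W_j$. Since $N_j+\xi$ is nef,
  we obtain
  $$\vol_W\bigl(B+\tfrac1jH+\xi\bigr)=\vol_{W_j}\bigl(B+\tfrac1jH+\xi\bigr)
  \geq\vol_{W_j}(N_j+\xi)=(N_j+\xi)^n\cdot M^{k-1},$$
  where the last number is computed on $P_j$. The classes $N_j$, $\xi$, $H$, $M-\xi$
  and $M-H$ are all nef. We keep one term of the binomial expansion, and then replace
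  $b$ of the factors $M$ by $H$ and the other $k-1-b$ by $\xi$:
  $$(N_j+\xi)^n\cdot M^{k-1}\ \geq\ N_j^d\cdot\xi^b\cdot M^{k-1}\ \geq\
  N_j^d\cdot H^b\cdot\xi^{k-1}.$$
  A general fibre of $p_j$ is birational to a disjoint union of $\deg\pi$ copies of
  $\bP^{k-1}$, and $\xi$ is the pull-back of the hyperplane class on each. Hence the
  right hand side equals $\deg\pi\cdot\bigl(N_j^d\cdot(\mu_j^*H)^b\bigr)$, which is at
  least $c$. Letting $j\to\infty$ gives $\vol_W(B+\xi)\geq c>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higherrank}]
  We may assume that we are in the situation of \ref{setup}, with $W$ very general. If
  $\nu(K_X+D)\geq n-k+1$, then Propositions~\ref{notbig} and \ref{big} contradict each
  other.
\end{proof}

The positivity may also come entirely from $\sE$.

\begin{cor}\label{uniruled}
  Let $X$ be a smooth projective variety, and let $\pi:Y\to X$ be an alteration. If
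  $\pi^*T_X$ has a non-zero quotient bundle that is nef and big, then $X$ is uniruled.
\end{cor}

\begin{proof}
  Use \ref{setup} with $D=0$. Since $\xi$ is nef and big and $M-\xi$ is nef, we have
  $\xi^n\cdot W=\xi^n\cdot M^{k-1}\geq\xi^{n+k-1}>0$. So $\xi|_W$ is big. If $K_X$ were
  pseudo-effective, then $(p^*K_X+\xi)|_W$ would be big, contrary to
  Proposition~\ref{notbig}. A smooth projective variety whose canonical divisor is not
  pseudo-effective is uniruled \cite[Corollary~0.3]{BDPP13}.
\end{proof}

It remains to disprove \ref{naive}. We use fibre products of elliptic surfaces, of the
kind studied by Schoen \cite{Sch88}.

\begin{example}\label{example}
  Let $E$ be an elliptic curve with invariant form $dz$, and let $e\geq1$. Choose
  $f_1,f_2\in H^0(\bP^1,\sO(2e))$ with simple zeros and no common zero, and let $C_i$
  be the double cover $y_i^2=f_i$ of $\bP^1$. Let $S_i$ be the minimal resolution of
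  the quotient of $C_i\times E$ by $(y_i,z)\mapsto(-y_i,-z)$. Then $S_i\to\bP^1$ is a
  simply connected elliptic surface with a section, and its singular fibres are $2e$
  fibres of type $I_0^*$ over the zeros of $f_i$. Let
  $$g:X=S_1\times_{\bP^1}S_2\longrightarrow\bP^1.$$
  Over each point of $\bP^1$ one of the two factors is smooth, so $X$ is a smooth
  threefold. By Kodaira's canonical bundle formula, $\omega_X\simeq g^*\sO(2e-2)$. In
  particular $X$ is not uniruled, and $\omega_X$ is trivial for $e=1$.

  Since $g$ has a section, $\pi_1(X)$ is generated by the fundamental group of a
  general fibre $E\times E$. The sections embed $S_1$ and $S_2$ in $X$, and each factor
  $E$ lies in one of these simply connected surfaces. Hence $X$ is simply connected.

  The twisted form $y_i\,dz$ is invariant under the involution, and it extends over the
  exceptional curves of $S_i$. Indeed, near a fixed point we may use $(y_i,z)$ as
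  coordinates. The two charts of the resolution are $(u,w)=(y_i^2,z/y_i)$ and
  $(u,w)=(z^2,y_i/z)$, in which the form equals $u\,dw+\frac12w\,du$ and
  $\frac12w\,du$ respectively. Pulling back from the two factors, we obtain
  $$\theta=y_1\,dz_1+y_2\,dz_2\in H^0\bigl(X,\Omega^1_X\otimes g^*\sO(e)\bigr).$$
  Over a point where $f_i\neq0$, the form $\theta$ is non-zero in the direction of the
  $i$th elliptic factor. So $\theta$ has no zeros, and the nef line bundle $g^*\sO(e)$
  is a quotient of $T_X$.
\end{example}

\end{document}
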